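\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title{Geometric duality, Pe\l czy\'nski's universal space, and the Sierpi\'nski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

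\begin{document}

\begin{abstract}
Borodulin--Nadzieja, Farkas, and Pelczar--Barwacz showed that two families of finite sets are geometrically dual exactly when they consist of the cliques and the anti-cliques of a perfect graph. We prove that spaces with this duality are complementably universal: every Banach space with a $1$-unconditional basis is almost isometric to an almost $1$-complemented block subspace of the space generated by the chains of a countable poset. Consequently, Pe\l czy\'nski's universal space is generated by a perfect graph. The Sierpi\'nski space behaves very differently. Its complemented subspaces with a symmetric basis are precisely the Orlicz sequence spaces, and it contains $\ell_p(\ell_q)$ only if $p=q$. In particular it does not contain $\ell_1(c_0)$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc F$ be a hereditary family of finite sets covering a countable set $\Omega$. For $x\in\RR^\Omega$ put
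\[ \|x\|_{\mc F}=\sup_{F\in\mc F}\sum_{p\in F}|x(p)|. \]
Let $Y_{\mc F}$ be the space of all $x$ for which this is finite. The closure $X_{\mc F}$ of $c_{00}(\Omega)$ in $Y_{\mc F}$ is the \emph{combinatorial space} generated by $\mc F$. Families $\mc F$ and $\mc G$ are \emph{geometrically dual} if $X_{\mc F}^*=Y_{\mc G}$, with equal norms.

Borodulin--Nadzieja, Farkas, and Pelczar--Barwacz \cite[Theorem 4.6]{BFP} proved that this happens iff $\mc F$ and $\mc G$ are the finite cliques and the finite anti-cliques of a perfect graph. The finite-dimensional background is the polyhedral theory of perfect graphs \cite{Lovasz,Chvatal}, which Reisner \cite{Reisner} connected with Banach spaces. A non-separable version appears in \cite{BMR}. The basic examples are the families $\mc C(\PP)$ of finite chains and $\mc A(\PP)$ of finite anti-chains of a poset $\PP$.

This settles which \emph{families} have a geometric dual. We ask what the duality says about the \emph{space}. Two universality results are relevant. The chains of the dyadic tree generate a space containing a copy of every space with an unconditional basis (see Bang and Odell \cite{BO}), but that result provides no projections. Projections can be obtained if arbitrary families are allowed, and in this way Pe\l czy\'nski's universal space was realized as a combinatorial space in \cite{ZOO}. The families used there, however, need not be generated by a graph at all (see Remark \ref{infinite}). The difficulty is that a projection requires estimates for a block sequence and for its biorthogonal functionals. For a perfect graph, this means prescribing the cliques and the anti-cliques simultaneously.

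Our main result is that this can always be done, almost without loss.

\begin{thmA}
Let $E$ be a Banach space with a normalized $1$-unconditional basis and let $\eps>0$. There is a countable poset $\PP$, partitioned into finite sets $P_1,P_2,\dots$, such that in $X_{\mc C(\PP)}$
\begin{itemize}
\item[(a)] suitable multiples of the vectors $\chi_{P_i}$ are $(1+\eps)$-equivalent to the basis of $E$, and
\item[(b)] the projection which averages over each $P_i$ has norm at most $1+\eps$.
\end{itemize}
The same holds with anti-chains in place of chains.
\end{thmA}

Thus a Banach space is complemented in some $X_{\mc F}$ with $\mc F$ having a geometric dual iff it is complemented in a space with an unconditional basis. No isomorphic property that passes to complemented subspaces follows from geometric duality, unless it already follows from unconditionality. Moreover, Pe\l czy\'nski's space is generated by the chains, and also by the anti-chains, of the clopen subsets of the Cantor set ordered by inclusion. Theorem A has the same form as Lindenstrauss' theorem \cite{Lin} that every unconditional basis is a complemented block basis of a symmetric one. Its proof is different, and borrows the averaging over a Hilbert cube from the lifting theorem of Godefroy and Kalton \cite{GK}.

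The main example of \cite{BFP} is the \emph{Sierpi\'nski space}, generated by the chains of the intersection of two linear orders, of the types of $\NN$ and $\mathbb Q$. It is shown there that this space contains all reflexive Musielak--Orlicz sequence spaces and does not contain $c_0(\ell_1)$. Question 5.9 of \cite{BFP} asks whether it contains $\ell_1(c_0)$, and which spaces with an unconditional basis embed in it. We prove the following, where $\ell_\infty$ is to be read as $c_0$.

\begin{thmB}
Let $X$ be the Sierpi\'nski space.
\begin{itemize}
\item[(a)] Every Musielak--Orlicz sequence space $h_\Phi$ is isomorphic to a complemented subspace of $X$.
\item[(b)] A space with a symmetric basis is isomorphic to a complemented subspace of $X$ iff this basis is equivalent to the unit vector basis of an Orlicz sequence space.
\item[(c)] For $1\le p,q\le\infty$, the space $\ell_p(\ell_q)$ embeds in $X$ iff $p=q$.
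\end{itemize}
\end{thmB}

Part (c) answers the first half of Question 5.9. Part (b) answers the second half for complemented subspaces with a symmetric basis; we do not characterize all subspaces.

\smallskip
Section \ref{posets} records the duality between chains and anti-chains. In Section \ref{universal} we prove Theorem A and identify Pe\l czy\'nski's space.

In Section \ref{orlicz} we construct the complemented Musielak--Orlicz spaces. In Section \ref{mixing} we complete the proof of Theorem B and also answer \cite[Question 6.6]{BFP} on isometric copies.

Section \ref{schur} characterizes the Schur property of spaces generated by graphs. This shows that the posets of Theorem A must in general have both infinite chains and infinite anti-chains.

\section{Combinatorial spaces of posets}\label{posets}

All spaces are real, and $\la x,y\ra=\sum_p x(p)y(p)$. When the poset is clear we write $\|\cdot\|_{\mc C}$ and $\|\cdot\|_{\mc A}$ for the two norms. The next fact is the case of \cite[Theorem 4.6]{BFP} that we need. We include its classical proof.

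\begin{fact}\label{dual}
For every countable poset and finitely supported $x,y$ we have $|\la x,y\ra|\le\|x\|_{\mc C}\|y\|_{\mc A}$. Hence $X_{\mc C}^*=Y_{\mc A}$ and $X_{\mc A}^*=Y_{\mc C}$.
\end{fact}
\begin{proof}
Assume $x,y\ge0$. Let $H(p)$ be the largest $x$-weight of a chain whose top element is $p$. If $p<q$ then $H(p)\le H(q)-x(q)$. So each set $A_\tau=\{p:H(p)-x(p)\le\tau<H(p)\}$ is an anti-chain, and
\[ \la x,y\ra=\int_0^{\|x\|_{\mc C}}\sum_{p\in A_\tau}y(p)\,d\tau\le\|x\|_{\mc C}\|y\|_{\mc A}. \]
For the last claim, note also that $\|\chi_A\|_{\mc C}=\|\chi_C\|_{\mc A}=1$ for all non-empty anti-chains $A$ and chains $C$.
\end{proof}

By a \emph{sequence space} we mean the completion $E$ of $c_{00}$ in a norm for which $(e_i)$ is normalized and $1$-unconditional. Its dual norm is
\[ \|s\|_*=\sup\{|\la t,s\ra|:t\in c_{00},\ \|t\|_E\le1\}. \]
This norm is monotone on non-negative vectors, and $\|s\|_\infty\le\|s\|_*\le\|s\|_1$. For $t\in c_{00}$ we have $\|t\|_E=\sup\{\la t,s\ra:s\in c_{00},\ \|s\|_*\le1\}$.

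\begin{lem}\label{criterion}
Let $P_1,P_2,\dots$ be disjoint finite subsets of a poset. Let $u_i,v_i$ be supported by $P_i$, with $\la u_i,v_i\ra=1$. Suppose that for all $t,s\in c_{00}$
\[ \Big\|\sum_i t_iu_i\Big\|_{\mc C}\le K\|t\|_E\quad\text{and}\quad\Big\|\sum_i s_iv_i\Big\|_{\mc A}\le K'\|s\|_*. \]
Then $(u_i)$ is $KK'$-equivalent to the basis of $E$, and $x\mapsto\sum_i\la x,v_i\ra u_i$ is a projection on $X_{\mc C}$ of norm at most $KK'$. The same is true with $\mc C$ and $\mc A$ interchanged.
\end{lem}
\begin{proof}
Put $Tt=\sum_i t_iu_i$ and $Sx=(\la x,v_i\ra)_i$. Then $\|T\|\le K$. By Fact \ref{dual},
\[ \la Sx,s\ra=\Big\la x,\sum_i s_iv_i\Big\ra\le K'\|x\|_{\mc C}\|s\|_* \]
for finitely supported $x$ and $s$. So $S$ extends to an operator $X_{\mc C}\to E$ of norm at most $K'$. Finally, $ST$ is the identity of $E$.
\end{proof}

\section{Universality of geometric duality}\label{universal}

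Fix a sequence space $E$ and $\eps>0$. Choose $\delta_i>0$ and $m_i\in\NN$ with
\begin{equation}\label{param}
\sum_i\delta_i\le\eps\quad\text{and}\quad\sum_i\frac{3}{m_i\delta_i}\le\eps.
\end{equation}
Consider the cube $Q=\prod_i[0,\delta_i]\subseteq\ell_1$ and its faces $Q_i=\{x\in Q:x(i)=0\}$. Let $\lambda_i$ be the product probability measure on $Q_i$ which is uniform in each coordinate $j\ne i$. For $g\colon\ell_1\to\RR$ write
\[ \Delta_ig(x)=g(x)-g(x+\delta_ie_i). \]
The following lemma is the averaging argument from the proof of \cite[Theorem 3.1]{GK}.

\begin{lem}\label{average}
Let $g\colon\ell_1\to\RR$ be $1$-Lipschitz with respect to $\|\cdot\|_*$, and put $\gamma_i=\delta_i^{-1}\int\Delta_ig\,d\lambda_i$. Then $\sum_is_i\gamma_i\le\|s\|_*$ for every $s\in c_{00}$.
\end{lem}
\begin{proof}
Let $\supp(s)\subseteq\{1,\dots,d\}$, and freeze the coordinates beyond $d$. Then $g$ is a Lipschitz function of $d$ real variables. By Rademacher's theorem it is differentiable almost everywhere, and at each point of differentiability $-\sum_{i\le d}s_i\partial_ig\le\|s\|_*$. Average this inequality over $\prod_{i\le d}[0,\delta_i]$, integrating the $i$th term in the $i$th variable first. Then average over the frozen coordinates.
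\end{proof}

By subdividing finitely many coordinates, cut $Q_i$ into finitely many boxes of equal $\lambda_i$-measure and of $\ell_1$-diameter at most $1/m_i$. Let $N_i$ consist of one point from each box. If $g$ is as in the lemma, then $\Delta_ig$ is $2$-Lipschitz for $\|\cdot\|_1$. Therefore
\begin{equation}\label{quadrature}
\frac1{|N_i|}\sum_{x\in N_i}\Delta_ig(x)\le\delta_i\gamma_i+\frac2{m_i}.
\end{equation}

We now define the poset. Think of $(\tau,x)\in\RR\times\ell_1$ as being at position $x$ at time $\tau$. Coordinates can be raised instantly, while lowering them takes time, measured in the dual norm. Formally, with $z_+$ denoting the positive part of $z$, let
\[ (\tau,x)\preceq(\tau',x')\quad\text{iff}\quad\|(x-x')_+\|_*\le\tau'-\tau. \]
This relation is transitive, because $(x-x'')_+\le(x-x')_++(x'-x'')_+$.

The elements of our poset are jumps across the cube. Put
\[ P_i=\{i\}\times\Big\{\frac1{m_i},\frac2{m_i},\dots,1\Big\}\times N_i,\qquad P=\bigcup_iP_i. \]
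For $p=(i,\tau,x)\in P$ let $\inn(p)=(\tau,x)$ and $\out(p)=(\tau,x+\delta_ie_i)$. Both points lie in $[0,1]\times Q$. Define
\[ p<q\quad\text{iff}\quad\out(p)\preceq\inn(q). \]
We have $\inn(p)\preceq\out(p)$, so $<$ is transitive. We have $\out(p)\not\preceq\inn(p)$, so $<$ is irreflexive. Let $\PP$ be the resulting poset.

\begin{thm}\label{main}
The vectors $u_i=\delta_i\chi_{P_i}$ and $v_i=\chi_{P_i}/(\delta_i|P_i|)$ satisfy, for all $t,s\in c_{00}$,
\[ \Big\|\sum_it_iu_i\Big\|_{\mc C}\le(1+\eps)\|t\|_E\quad\text{and}\quad\Big\|\sum_is_iv_i\Big\|_{\mc A}\le(1+\eps)\|s\|_*. \]
\end{thm}
\begin{proof}
We may assume that $t,s\ge0$ and $\|t\|_E=\|s\|_*=1$.

\smallskip
\emph{Chains.} The function $h(\tau,x)=\tau+\la t,x\ra$ is $\preceq$-increasing. Indeed, $(\tau,x)\preceq(\tau',x')$ implies
\[ \la t,x-x'\ra\le\la t,(x-x')_+\ra\le\|(x-x')_+\|_*\le\tau'-\tau. \]
On $[0,1]\times Q$ it takes values in $[0,1+\eps]$, by \eqref{param}. At a point $p\in P_i$ the vector $\sum_jt_ju_j$ has the value
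\[ t_i\delta_i=h(\out(p))-h(\inn(p)). \]
Along a chain $p_1<\dots<p_k$ we have $h(\out(p_j))\le h(\inn(p_{j+1}))$. So these values add up to at most $h(\out(p_k))-h(\inn(p_1))\le1+\eps$.

\smallskip
\emph{Anti-chains.} Let $A$ be a non-empty finite anti-chain. Let $g(x)$ be the earliest time at which $x$ can be reached after a jump from $A$, that is,
\[ g(x)=\min\big\{\sigma+\|(y-x)_+\|_*:(\sigma,y)=\out(p)\text{ for some }p\in A\big\}. \]
The function $g$ is non-increasing in every coordinate and $1$-Lipschitz for $\|\cdot\|_*$. Also,
\[ g(x)\le\tau\quad\text{iff}\quad\out(p)\preceq(\tau,x)\text{ for some }p\in A. \]

Let $q=(i,\tau,x)\in A$. Taking $p=q$ gives $g(x+\delta_ie_i)\le\tau$. On the other hand, no $p\in A$ satisfies $p<q$, so $g(x)>\tau$. Thus
\[ \tau\in\big[\,g(x+\delta_ie_i),\,g(x)\big). \]
For given $i$ and $x$, this interval contains at most $m_i\Delta_ig(x)+1$ multiples of $1/m_i$. Since $|P_i|=m_i|N_i|$, inequality \eqref{quadrature} gives
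\[ \frac{|A\cap P_i|}{|P_i|}\le\frac1{|N_i|}\sum_{x\in N_i}\Delta_ig(x)+\frac1{m_i}\le\delta_i\gamma_i+\frac3{m_i}. \]
By Lemma \ref{average} and \eqref{param}, the sum over $A$ of the vector $\sum_is_iv_i$ is
\[ \sum_is_i\frac{|A\cap P_i|}{\delta_i|P_i|}\le\sum_is_i\gamma_i+\sum_i\frac3{m_i\delta_i}\le1+\eps.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Theorem \ref{main} with Lemma \ref{criterion}. The projection $x\mapsto\sum_i\la x,v_i\ra u_i$ is the averaging projection. Both constants are at most $(1+\eps)^2$, and $\eps$ was arbitrary.

For the anti-chain version, apply Theorem \ref{main} to the completion of $(c_{00},\|\cdot\|_*)$, whose dual norm on $c_{00}$ is $\|\cdot\|_E$. Then use Lemma \ref{criterion} with the roles of $(u_i)$ and $(v_i)$, and of $\mc C$ and $\mc A$, interchanged.
\end{proof}

Pe\l czy\'nski \cite{Pel} constructed a space $U$ with an unconditional basis that contains a complemented copy of every space with an unconditional basis. By the decomposition method, these properties determine $U$ up to isomorphism (see also \cite[Theorem 2.d.10]{LT}).

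\begin{cor}\label{pelczynski}
Let $\BB$ be the poset of clopen subsets of the Cantor set, ordered by inclusion. Then
\[ X_{\mc C(\BB)}\simeq X_{\mc A(\BB)}\simeq U\quad\text{and}\quad Y_{\mc C(\BB)}\simeq Y_{\mc A(\BB)}\simeq U^*. \]
Moreover, for every $\eps>0$, each of $X_{\mc C(\BB)}$ and $X_{\mc A(\BB)}$ contains a $(1+\eps)$-complemented $(1+\eps)$-isomorphic copy of every space with a $1$-unconditional basis.
\end{cor}
\begin{proof}
Every countable poset $(P,\le)$ embeds in $\BB$. Indeed, let $K\subseteq2^P$ be the compact set of upward closed subsets of $P$. Send $p$ to the clopen subset $\{D\in K:p\in D\}\times2^\NN$ of the Cantor set $K\times2^\NN$.

A subposet spans a $1$-complemented subspace, both for chains and for anti-chains. So Theorem A gives the last claim, and hence both spaces are isomorphic to $U$. The statement about $U^*$ follows from Fact \ref{dual}.
\end{proof}

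The same proof shows that the cliques of the Rado graph generate $U$. In particular, a perfect and a non-perfect graph can generate isomorphic copies of the universal space.

\begin{rem}
If $E$ is finite-dimensional, the construction gives a finite poset, and the averaging projection is orthogonal. The positive part of the ball of $X_{\mc C(\PP)}$ is Stanley's chain polytope \cite{Stanley}. So, after rescaling the axes, every unconditional convex body is within a factor $1+\eps$ of both the section and the orthogonal projection, by one and the same subspace, of the unconditional body generated by a chain polytope. One cannot take $\eps=0$ in Theorem A, since finitely many finitely supported vectors always span a polyhedral space.
\end{rem}

\begin{que}
Can $U$ be generated by a poset of finite order dimension?
\end{que}

\section{Complemented Orlicz spaces in the Sierpi\'nski space}\label{orlicz}

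For an injection $\theta\colon\NN\to\mathbb Q\cap(0,1)$, order $\NN$ by
\[ n\le_\theta k\quad\text{iff}\quad n\le k\text{ and }\theta(n)\le\theta(k). \]
Let $X_\theta$ be the space generated by the chains of $\le_\theta$. If $\theta$ is onto, this is a Sierpi\'nski space; using $\mathbb Q\cap(0,1)$ in place of $\mathbb Q$ changes nothing. For every injection $\theta$, the basis of $X_\theta$ is isometrically equivalent to a subbasis of any given Sierpi\'nski space \cite[Lemma 5.2 and Section 6]{BFP}. The anti-chains of $\le_\theta$ are the chains of $\le_{1-\theta}$.

For an interval $I\subseteq\RR$, let $x|I$ be the restriction of $x$ to $\theta^{-1}[I]$. If $x_1,\dots,x_n$ have successive finite supports, then directly from the definition
\begin{equation}\label{cut}
\|x_1+\dots+x_n\|_{\mc C}=\max\Big\{\sum_i\big\|x_i|I_i\big\|_{\mc C}:I_1<\dots<I_n\Big\},
\end{equation}
where the $I_i$ are intervals, possibly empty. The same formula holds for $\|\cdot\|_{\mc A}$ with $I_1>\dots>I_n$.

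An \emph{Orlicz function} is a non-zero convex function $M\colon[0,\infty)\to[0,\infty)$ with $M(0)=0$. It is allowed to vanish near $0$. For a sequence $\Phi=(M_n)$ of Orlicz functions, the \emph{Musielak--Orlicz space} $h_\Phi$ is the completion of $c_{00}$ in the norm
\[ \|t\|_\Phi=\inf\Big\{\rho>0:\sum_nM_n(|t_n|/\rho)\le1\Big\}. \]
If all $M_n$ equal $M$, this is the \emph{Orlicz sequence space} $h_M$. The spaces $\ell_p$ and $c_0$ are examples.

\begin{thm}\label{MO}
Every $h_\Phi$ is isomorphic to a complemented subspace of the Sierpi\'nski space.
\end{thm}
\begin{proof}
Rescaling the coordinates, assume that $M_n(1)=1$. For $0<\delta\le1$ let $\mu_n(\delta)$ be the solution $t$ of $M_n(t)=\delta$, and put $\nu_n(\delta)=\delta/\mu_n(\delta)$. Both functions are non-decreasing and take the value $1$ at $1$. Hence each of them at most doubles when its argument doubles. Also,
\begin{equation}\label{young}
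t\nu_n(\delta)\le\delta+M_n(t)\qquad(t\ge0).
\end{equation}
This is clear for $t\le\mu_n(\delta)$, and for larger $t$ convexity gives $M_n(t)\ge t\nu_n(\delta)$.

Split $\NN$ into successive intervals $J_n$ with $|J_n|=2^n$. Fix $n$ and put
\[ r(j)=\lfloor-\log_2\nu_n(2^{-j})\rfloor\qquad(0\le j\le n). \]
Then $r(0)=0$ and $r(j)-r(j-1)\in\{0,1\}$. Call $j$ \emph{rising} if this difference is $1$.

Identify $J_n$ with $\{0,1\}^n$ ordered lexicographically, using $0<1$ at rising positions and $1<0$ at the others. For $\sigma\in J_n$, let $\theta(\sigma)$ be a rational number, not used before, in the open dyadic interval coded by $\sigma$. Then two elements of $J_n$ are $\le_\theta$-comparable iff their first difference is at a rising position.

Let $D$ be an open dyadic interval of length $2^{-j}$, where $j\le n$. Within $J_n\cap\theta^{-1}[D]$, the members of a chain are distinguished by their rising digits beyond $j$, and the members of an anti-chain by their other digits beyond $j$. Put $u_n=2^{-r(n)}\chi_{J_n}$ and $v_n=2^{r(n)-n}\chi_{J_n}$. Then $\la u_n,v_n\ra=1$ and
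\[ \big\|u_n|D\big\|_{\mc C}\le2^{-r(j)}\le2\nu_n(2^{-j}),\qquad\big\|v_n|D\big\|_{\mc A}\le2^{r(j)-j}\le\mu_n(2^{-j}). \]
For an interval $I\subseteq(0,1)$ let $\delta=\max\{|I|,2^{-n}\}$, and choose $0\le j\le n$ with $\delta\le2^{-j}\le2\delta$. As $I$ meets at most two open dyadic intervals of length $2^{-j}$,
\[ \big\|u_n|I\big\|_{\mc C}\le8\nu_n(\delta),\qquad\big\|v_n|I\big\|_{\mc A}\le4\mu_n(\delta). \]

If $I_n\subseteq(0,1)$ are disjoint intervals, then the numbers $\delta_n=\max\{|I_n|,2^{-n}\}$ add up to at most $2$. By \eqref{cut} and \eqref{young}, $\|t\|_\Phi\le1$ implies
\[ \Big\|\sum_nt_nu_n\Big\|_{\mc C}\le8(2+1)=24. \]
Also $\sum_nM_n(\mu_n(\delta_n)/2)\le1$, so $\sum_n|s_n|\mu_n(\delta_n)\le2\|s\|_*$. Therefore $\|\sum_ns_nv_n\|_{\mc A}\le8\|s\|_*$. Now apply Lemma \ref{criterion}.
\end{proof}

\section{Mixing sequences in the Sierpi\'nski space}\label{mixing}

Fix any injection $\theta\colon\NN\to\mathbb Q\cap(0,1)$ and write $\|\cdot\|$ for the norm of $X_\theta$. Fix also a free ultrafilter on $\NN$. Limits, and the phrase ``for most $k$'', refer to this ultrafilter.

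A \emph{row} is a bounded sequence $\bx=(x_k)$ of finitely supported vectors with $\min\supp(x_k)\to\infty$. For rows $\bx^1,\dots,\bx^n$ put
\[ L(\bx^1,\dots,\bx^n)=\lim_{k_1}\cdots\lim_{k_n}\|x^1_{k_1}+\dots+x^n_{k_n}\|. \]
Let $L_m(\bx)=L(\bx,\dots,\bx)$, with $m$ entries. With the row $\bx^i$ we associate
\[ \psi_i(s,t)=\lim_k\big\|x^i_k|(s,t)\big\|\quad(s\le t),\qquad\omega_i(s)=\inf_{u<s}\psi_i(u,s),\qquad\omega_i=\sup_s\omega_i(s). \]
We call $\psi_i(s,t)$ the \emph{value} of the interval $(s,t)$ for this row. It increases with the interval. Finally, let
\[ N(\bx^1,\dots,\bx^n)=\sup\Big\{\sum_i\psi_i(t_{i-1},t_i):t_0\le t_1\le\dots\le t_n\Big\}. \]

\begin{lem}\label{limit}
For all rows $\bx^1,\dots,\bx^n$ the following hold.
\begin{itemize}
\item[(a)] $N(\bx^1,\dots,\bx^n)\le L(\bx^1,\dots,\bx^n)\le N(\bx^1,\dots,\bx^n)+\sum_i\omega_i$.
\item[(b)] If $s_1\le\dots\le s_n$, then $L(\bx^1,\dots,\bx^n)\ge\sum_i\omega_i(s_i)$.
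\end{itemize}
\end{lem}
\begin{proof}
(a): The first inequality follows from \eqref{cut}. For the second, put $G_{n+1}=0$ and
\[ G_i(t)=\lim_{k_i}\cdots\lim_{k_n}\big\|(x^i_{k_i}+\dots+x^n_{k_n})|(t,\infty)\big\|. \]
These functions are non-increasing and $G_1(0)=L(\bx^1,\dots,\bx^n)$. It suffices to find, for given $i$, $t$ and $\eta>0$, some $u\ge t$ with
\[ G_i(t)\le\psi_i(t,u)+G_{i+1}(u)+\omega_i+\eta. \]

By \eqref{cut}, $G_i(t)=\lim_k\big(\|x^i_k|(t,u_k]\|+G_{i+1}(u_k)\big)$. Here $u_k$ maximizes the expression over the finite set consisting of $t$ and the points of $\theta[\supp x^i_k]$ above $t$. Let $s=\lim_ku_k$. One of the following cases occurs.
\begin{itemize}
\item $u_k>s$ for most $k$. Take $u>s$ with $G_{i+1}(u)\ge\sup_{u'>s}G_{i+1}(u')-\eta$. This works because $s<u_k<u$ for most $k$.
\item $s>t$ and $u_k\le s$ for most $k$. Take $u\in(t,s)$ with $\psi_i(u,s)\le\omega_i+\eta$. For most $k$ we have $u<u_k\le s$ and $u,s\notin\theta[\supp x^i_k]$. Then $G_{i+1}(u_k)\le G_{i+1}(u)$ and $\|x^i_k|(t,u_k]\|\le\|x^i_k|(t,u)\|+\|x^i_k|(u,s)\|$.
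\item $u_k=t$ for most $k$. Take $u=t$.
\end{itemize}

(b): Fix $\eta>0$, and suppose $k_j$ and $u_j<s_j$ are chosen for $j<i$. On the supports of the vectors $x^j_{k_j}|(u_j,s_j)$, $j<i$, the function $\theta$ takes finitely many values, all less than $s_i$. Choose $u_i<s_i$ above these values. For most $k_i$, the vector $x^i_{k_i}$ is supported after the earlier ones and $\|x^i_{k_i}|(u_i,s_i)\|>\omega_i(s_i)-\eta$. Chains norming these $n$ restrictions form a single chain.
\end{proof}

The next lemma is the basic restriction on the Sierpi\'nski space. In a suitable order, a mixture of rows is at least as large as a weighted average of the rows themselves.

\begin{lem}\label{lower}
Let $m_1,\dots,m_n\in\NN$ satisfy $\sum_i1/m_i\le2$. Then
\[ \max_\pi L(\bx^{\pi(1)},\dots,\bx^{\pi(n)})\ge\frac19\sum_i\frac{L_{m_i}(\bx^i)}{m_i}, \]
where $\pi$ runs over all permutations of $\{1,\dots,n\}$.
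\end{lem}
\begin{proof}
Let $B$ be the left side. By Lemma \ref{limit}(b), $B\ge\sum_i\omega_i$. Fix $\eta>0$. By Lemma \ref{limit}(a), row $i$ has $m_i$ consecutive open intervals of total value $V_i\ge L_{m_i}(\bx^i)-m_i\omega_i-\eta$.

We select intervals at random. Independently of the others, row $i$ claims each of its intervals with probability $1/(4m_i)$, these $m_i$ events being mutually exclusive. A claimed interval $(s,t)$ is kept unless another row has claimed some $(s',t')$ with $s'<t\le t'$. The kept intervals are pairwise disjoint.

For a given $t$, each row has at most one interval with $s'<t\le t'$. So, conditionally on being claimed, an interval is kept with probability at least $1-\sum_j1/(4m_j)\ge1/2$. Hence for some outcome the kept intervals have total value at least $\sum_iV_i/(8m_i)$.

List the rows in the left-to-right order of their kept intervals, and put the remaining rows last. Lemma \ref{limit}(a) gives
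\[ 8B\ge\sum_i\frac{L_{m_i}(\bx^i)}{m_i}-\sum_i\omega_i-2\eta. \]
Add the inequality $B\ge\sum_i\omega_i$ and let $\eta\to0$.
\end{proof}

For complemented subspaces, geometric duality lets us use this lemma twice, once for chains and once for anti-chains.

\begin{thm}\label{symmetric}
If a space $E$ with a symmetric basis is isomorphic to a complemented subspace of $X_\theta$, then its basis is equivalent to the unit vector basis of some $h_M$.
\end{thm}
\begin{proof}
Renorm $E$ so that its basis is normalized and $1$-symmetric. Put $\varphi(m)=\|e_1+\dots+e_m\|_E$. Then $\|e_1+\dots+e_m\|_*=m/\varphi(m)$ \cite[Proposition 3.a.6]{LT}. Let $T\colon E\to X_\theta$ and $S\colon X_\theta\to E$ satisfy $ST=\mathrm{id}$.

Put $x_k=Te_k$ and $y_k=S^*e_k^*$. Then $\la x_k,y_k\ra=1$, the sequence $(x_k)$ is bounded, and $y_k\to0$ coordinatewise. So there are $k_1<k_2<\dots$ and successive finite intervals $J_n\subseteq\NN$ such that
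\[ u_n=\chi_{J_n}x_{k_n}\quad\text{and}\quad v_n=\chi_{J_n}y_{k_n} \]
satisfy $\la u_n,v_n\ra\ge1/2$. We use the standard diagonal argument. For $t\in c_{00}$, the vector $\sum_nt_nu_n$ is the average over signs $\epsilon_n=\pm1$ of $(\sum_n\epsilon_n\chi_{J_n})\cdot(\sum_n\epsilon_nt_nx_{k_n})$, and similarly for $(v_n)$. Therefore
\begin{equation}\label{upperest}
\Big\|\sum_nt_nu_n\Big\|_{\mc C}\le\|T\|\|t\|_E,\qquad\Big\|\sum_ns_nv_n\Big\|_{\mc A}\le\|S\|\|s\|_*.
\end{equation}

Regard $\mathbf u=(u_n)$ as a row in $X_\theta$ and $\mathbf v=(v_n)$ as a row in $X_{1-\theta}$. By Fact \ref{dual} and \eqref{upperest},
\[ L_m(\mathbf u)\ge\frac{\varphi(m)}{2\|S\|},\qquad L_m(\mathbf v)\ge\frac{m}{2\|T\|\varphi(m)}. \]
Let $K=18\|S\|\|T\|$. Apply Lemma \ref{lower} to the rows $t_i\mathbf u$, and then to the rows $s_i\mathbf v$. By \eqref{upperest} and symmetry, for every finite family $(m_i)$ with $\sum_i1/m_i\le2$,
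\begin{equation}\label{two}
\sum_i|t_i|\frac{\varphi(m_i)}{m_i}\le K\|t\|_E\quad\text{and}\quad\Big\|\sum_i\frac{e_i}{\varphi(m_i)}\Big\|_E\le K.
\end{equation}
The second inequality is the dual form of $\sum_i|s_i|/\varphi(m_i)\le K\|s\|_*$.

Define
\[ M(a)=\sup_{m\in\NN}\frac{(a\varphi(m)-1)_+}{m}. \]
This function is convex, $M(a)\le a$ and $M(2)\ge1$, so it is an Orlicz function. Let $t\in c_{00}$.

Suppose $\|t\|_E\le1/K$. Take arbitrary $m_i\in\NN$ and let $H=\{i:|t_i|\varphi(m_i)>1\}$. If $\sum_{i\in H}1/m_i>1$, then over some subset of $H$ this sum lies in $(1,2]$, which contradicts the first inequality in \eqref{two}. So that inequality applies to $H$ and gives $\sum_i(|t_i|\varphi(m_i)-1)_+/m_i\le1$. Hence $\sum_iM(|t_i|)\le1$.

Conversely, suppose $\sum_iM(|t_i|)\le1$. Put $m_i=\lceil1/(M(|t_i|)+2^{-i})\rceil$. Then $\sum_i1/m_i\le2$ and $m_iM(|t_i|)\le2$. By the definition of $M$ we get $|t_i|\le3/\varphi(m_i)$. The second inequality in \eqref{two} gives $\|t\|_E\le3K$.
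\end{proof}

Without a projection, we obtain upper estimates by listing the rows in random order. The counting below is the classical first moment bound for increasing subsequences (see \cite{Ham}).

\begin{prop}\label{pq}
Let $1\le p,q\le\infty$ and $K\ge1$. Suppose that for every $n$ there are rows $\bx^1,\dots,\bx^n$ in $X_\theta$ such that
\[ K^{-1}m^{1/q}\le L_m(\bx^i)\le Km^{1/q},\qquad K^{-1}k^{1/p}\le L(\bx^{i_1},\dots,\bx^{i_k})\le Kk^{1/p} \]
for all $i$, $m$ and all distinct $i_1,\dots,i_k$. Then $p=q$.
\end{prop}
\begin{proof}
Lemma \ref{lower} with $m_i=n$ gives $n^{1/q}\le9K^2n^{1/p}$ for all $n$, so $p\le q$. Suppose that $p<q$. Then $q>1$. As $m\omega_i\le L_m(\bx^i)$ by Lemma \ref{limit}(b), all $\omega_i$ vanish, and so $L=N$ for these rows.

Put $\eta=n^{1/p-1}/(4K)$, and call an interval \emph{heavy} for a row if its value for that row exceeds $\eta$. If a row has $m$ disjoint heavy intervals, then $m\eta\le Km^{1/q}$. Thus
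\[ m\le m_0:=\big(4K^2n^{1-1/p}\big)^{1/(1-1/q)}, \]
and $m_0=o(n)$ because $p<q$.

For each ordering $\pi$ of the $n$ rows, fix consecutive intervals, assigned to the rows in this order, of total value at least $n^{1/p}/(2K)$. The heavy ones contribute at least $n^{1/p}/(4K)$. If there are $k$ of them, they contribute at most $Kk^{1/p}$. Hence there are at least $\ell=\lceil n/(4K^2)^p\rceil$ of them.

As $\pi$ varies, row $i$ is assigned finitely many heavy intervals, and at most $m_0$ of these are pairwise disjoint. By Gallai's theorem on intervals, some set $R_i$ of at most $m_0$ points meets all of them. So for \emph{every} $\pi$ there are a set $H$ of $\ell$ rows and distinct points $r_i\in R_i$, $i\in H$, such that $\pi$ lists $H$ in the increasing order of the $r_i$. For fixed $H$ and $(r_i)$, a random $\pi$ does this with probability $1/\ell!$. Therefore
\[ 1\le\binom n\ell\frac{m_0^\ell}{\ell!}\le\Big(\frac{e^2nm_0}{\ell^2}\Big)^\ell, \]
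which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (a) is Theorem \ref{MO}. Part (b) follows from it and Theorem \ref{symmetric}. In (c), the case $p=q$ follows from (a).

Conversely, let $y_{i,k}$ be the images of the unit vectors under an embedding of $\ell_p(\ell_q)$, where $k$ runs along the $i$th copy of $\ell_q$. Passing to subsequences, assume that each $(y_{i,k})_k$ converges coordinatewise. Then $y_{i,2k}-y_{i,2k+1}\to0$ coordinatewise, so this sequence differs from a row by a norm-null sequence. These rows satisfy the hypotheses of Proposition \ref{pq}.
\end{proof}

Since $L_p[0,1]$ contains $\ell_p(\ell_2)$, it follows that $L_p[0,1]$, $1\le p<\infty$, embeds in the Sierpi\'nski space only for $p=2$. We can also answer \cite[Question 6.6]{BFP}.

\begin{prop}
The Sierpi\'nski space contains no isometric copy of $\ell_1\oplus\ell_1$ with the max norm, and none of $c_0\oplus c_0$ with the sum norm.
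\end{prop}
\begin{proof}
Let $a,b,c,d$ be finitely supported unit vectors, with $a,b$ supported before $c,d$. We claim that
\[ \|a+c\|,\ \|b+d\|\ge2-\eta\quad\text{implies}\quad\max\{\|a+d\|,\|b+c\|\}\ge2-2\eta. \]
By \eqref{cut} there is $t$ such that $a|(-\infty,t]$ and $c|(t,\infty)$ both have norm at least $1-\eta$. There is a similar $t'$ for $b$ and $d$. If $t\le t'$ then $\|a+d\|\ge2-2\eta$, and otherwise $\|b+c\|\ge2-2\eta$.

Given an isometric copy of one of the two spaces, take normalized differences in each summand, as in the proof of Theorem B. This gives rows $\bx,\mathbf y$ of unit vectors. In the first case $L_2(\bx)=L_2(\mathbf y)=2$ and $L(\bx,\mathbf y)=L(\mathbf y,\bx)=1$. In the second case the values $1$ and $2$ are exchanged. Take $k$ large, $l$ much larger, and $(a,b)=(x_k,y_k)$. The claim then fails with $(c,d)=(x_l,y_l)$ in the first case, and with $(c,d)=(y_l,x_l)$ in the second.
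\end{proof}

\begin{que}
Is every symmetric basic sequence in the Sierpi\'nski space, complemented or not, equivalent to the basis of an Orlicz sequence space?
\end{que}

\section{Remarks on the Schur property in graph-generated spaces}\label{schur}

Let $\mc C(G)$ be the family of finite cliques of a graph $G$ on $\NN$. The following extends the Schur property of the Perles example \cite[Proposition 3.6]{BFP} to all graphs without infinite anti-cliques.

\begin{prop}\label{schurprop}
For every graph $G$ on $\NN$ the following are equivalent:
\begin{itemize}
\item[(a)] $X_{\mc C(G)}$ has the Schur property;
\item[(b)] $X_{\mc C(G)}$ does not contain $c_0$;
\item[(c)] $G$ has no infinite anti-clique.
\end{itemize}
\end{prop}
\begin{proof}
Only (c)$\to$(a) needs a proof. Let $(x_n)$ be a normalized block sequence with each $\supp(x_n)$ a clique, and regard $\mu_n=|x_n|$ as probability measures on $\NN$. By \cite[Theorem 3.3]{ZOO}, it suffices to find a possibly infinite clique $D$ with $\limsup_n\mu_n(D)>0$.

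Call $V\subseteq\NN$ \emph{large} if $\limsup_n\mu_n(V)>0$. The set $\NN$ is large. If every large $V$ contained a vertex whose non-neighbours in $V$ form a large set, we could build an infinite anti-clique by recursion. So there is a large $V$ such that, for every $v\in V$, the $\mu_n$-measure of the set of non-neighbours of $v$ in $V$ tends to $0$.

Fix $0<\eta<\limsup_n\mu_n(V)$. Recursively, let $D_k$ consist of those vertices of $V\cap\supp(x_{n_k})$ that are adjacent to all of $D_1\cup\dots\cup D_{k-1}$. Since this union is finite, $n_k>n_{k-1}$ can be chosen so that $\mu_{n_k}(D_k)>\eta$. Then $D=\bigcup_kD_k$ is as required.
\end{proof}

\begin{rem}\label{infinite}
If a poset has no infinite anti-chain, then $X_{\mc C}$ has the Schur property. If it has no infinite chain, then $X_{\mc A}$ has the Schur property, so its basis is boundedly complete and $X_{\mc C}^*=Y_{\mc A}=X_{\mc A}$. In neither case can $X_{\mc C}$ have an infinite-dimensional reflexive complemented subspace. So for infinite-dimensional reflexive $E$, any poset as in Theorem A has both infinite chains and infinite anti-chains.

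In contrast, the family constructed in \cite{ZOO} for $E=\ell_2$ generates a space that contains $\ell_2$ but not $c_0$. By Proposition \ref{schurprop}, that family is not generated by a graph.
\end{rem}

\end{document}
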